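\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CH}{\operatorname{CH}}

\title[Motives and pairings under $K$ equivalence]
{Motives and the Poincar\'e pairing\\ under $K$ equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $K$ equivalence class of smooth projective varieties splits into finitely many parts, within each of which any two varieties are related by an integral algebraic correspondence that is an isometry on cohomology. We also give a criterion for the existence of a rational Hodge isometry.

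For flops over quasi-homogeneous singular points, the two exceptional fibers have isomorphic rational Chow motives after multiplication by a projective space. No hypothesis is made on the fibers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

We work over $\C$. A birational map $f: X \dashrightarrow X'$ of smooth projective varieties is a \emph{$K$ equivalence} if $K_{Y/X} = K_{Y/X'}$ on a common resolution $Y$. Wang's conjecture \cite{W}, in the form given by Fu and Wang \cite{FW}, asks for a correspondence which identifies the Chow motives of $X$ and $X'$. Fu and Wang single out one further requirement, which is needed for quantum cohomology: the correspondence should preserve the Poincar\'e pairing.

Such correspondences exist for ordinary and Mukai flops \cite{LLW}, for stratified Mukai flops \cite{FW}, and for hyper-K\"ahler manifolds \cite{R}. Rampazzo and Zhang \cite{RZ} obtain an isomorphism of rational Chow motives for simple $K$ equivalences, which they classify. These results depend on an explicit description of the exceptional loci or on a deformation to an isomorphism.

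For a general $K$ equivalence the main tool is motivic integration \cite{DL}. It identifies the rational Hodge structures and the integral cohomology groups (see \cite{GS}, \cite{SS}). Its application to Chow motives is conditional \cite{Z}. It does not produce isometries, because the change of variables formula divides by classes $[\PP^a]$, and for odd $a$ the pairing of $\PP^a$ is hyperbolic.

\subsection{Conical flops}

Let $\bar X_0$ be the spectrum of a finitely generated, normal, $\Q$-Gorenstein graded domain $\bigoplus_{k \ge 0} R_k$ of positive dimension, with $R_0 = \C$. The group $G = \C^*$ contracts $\bar X_0$ to its vertex. A \emph{conical model} is a pair of $G$-equivariant projective crepant resolutions
$$
X_0 \longrightarrow \bar X_0 \longleftarrow X_0'
$$
which are isomorphic over the complement of the vertex. We write $F$ and $F'$ for the reduced fibers over the vertex. They may be singular and reducible.

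A multiple of $K_{\bar X_0}$ is trivialized by a homogeneous section. By crepancy, the tangent weights have the same sum $r$ at all fixed points of $X_0$ and $X_0'$. We call $r$ the \emph{weight} of the model. It is positive, as one sees at the fixed component which attracts the general point.

A \emph{conical flop} is a pair of crepant resolutions $X \to \bar X \leftarrow X'$, with all three varieties projective, such that:
\begin{itemize}
\item[(i)] the two resolutions are isomorphic outside a finite set $S \subset \bar X$;
\item[(ii)] \'etale locally at each point of $S$, the pair is isomorphic to a conical model at its vertex.
\end{itemize}

\subsection{Main results}

We do not prove Wang's conjecture. We prove three partial results, valid in every dimension. The first says that on cohomology the conjecture holds up to finite ambiguity, with the pairing and with integer coefficients.

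\begin{theorem}\label{main}
Let $X$ be smooth projective of dimension $n$. There are finitely many varieties $X_1, \dots, X_N$ in its $K$ equivalence class with the following property. For every $X'$ in this class there are an index $i$ and an integral cycle $\T \in \CH^n(X_i \times X')$ such that
$$
\T: H^*(X_i, \Z) \longrightarrow H^*(X', \Z)
$$
is an isomorphism whose inverse is the transpose $\T^t$. In particular $\T$ preserves the Poincar\'e pairing.
\end{theorem}

The closest earlier work is Efimov's \cite{E}. He shows that a class in the Grothendieck group of integral Hodge structures contains finitely many objects, and he treats the pairing for K3 surfaces. We follow his strategy, with algebraic correspondences in place of Hodge morphisms. Local isomorphism of integral motives is also studied in \cite{LSS}.

The second result removes the ambiguity for rational Hodge structures, under a hypothesis. A Hodge structure has \emph{coniveau at least two} if all its types $(p,q)$ satisfy $p, q \ge 2$.

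\begin{theorem}\label{main-2}
Let $X$ and $X'$ be $K$ equivalent of dimension $n$. Suppose that every simple summand $V$ of $H^n(X, \Q)$ which has coniveau at least two and is not of Tate type occurs once and has $\End V = \Q$. Then there is a graded isomorphism of Hodge structures $H^*(X, \Q) \cong H^*(X', \Q)$ preserving the Poincar\'e pairing.
\end{theorem}

The third result concerns rational equivalence. We denote by $M(-)$ the Voevodsky motive with rational coefficients. For a smooth projective variety this is the Chow motive.

\begin{theorem}\label{main-3}
\begin{itemize}
\item[(1)] For a conical model of weight $r$, the motives $M(F)$ and $M(F')$ are Chow motives, and
$$
M(F \times \PP^{r-1}) \cong M(F' \times \PP^{r-1}).
$$
In particular $M(F) \cong M(F')$ if $r = 1$. For any $r$, $M(F)$ is finite dimensional in the sense of Kimura if and only if $M(F')$ is.
\item[(2)] For a conical flop, if the fibers of $X \to \bar X$ over $S$ have finite dimensional motives, then $M(X) \cong M(X')$.
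\end{itemize}
\end{theorem}

In (2) the hypothesis concerns one side of the flop only. Neither part assumes that the contractions are semi-small.

\subsection{Outline of the contents}

In Section 2 we compare homological motives one prime at a time. In Section 3 two arithmetic finiteness theorems turn this into Theorem \ref{main}. In Section 4 the same comparison computes the discriminants of the pairing, which gives Theorem \ref{main-2}.

In Section 5 we express $M(F \times \PP^{r-1})$ in terms of the complement $X_0 \setminus F$, which is common to the two sides. The proof crosses the fixed components one by one and keeps track of the fixed loci of roots of unity. This proves Theorem \ref{main-3}.

\section{Motives at a prime}

Let $A^k(Y)$ be the image of $\CH^k(Y)$ in $H^{2k}(Y, \Z)$. For $R = \Z$, $\Z_p$ or $\Q$, let $\M_R$ be the idempotent complete additive category generated by objects $h(Y) \otimes \LL^i$, where $Y$ is smooth, projective and connected and $i \in \Z$, with
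$$
\Hom(h(Y) \otimes \LL^i, h(Y') \otimes \LL^j) = A^{\dim Y + i - j}(Y \times Y') \otimes R.
$$
These are finitely generated $R$-modules. Hence the Krull--Schmidt theorem holds in $\M_{\Z_p}$ and in $\M_\Q$.

The next proposition is the usual combination of motivic integration with the Krull--Schmidt property (compare \cite{Z}).

\begin{proposition}\label{local}
If $X$ and $X'$ are $K$ equivalent, then $h(X) \cong h(X')$ in $\M_\Q$ and in $\M_{\Z_p}$ for every prime $p$.
\end{proposition}

\begin{proof}
Let $R = \Q$ or $\Z_p$. By Bittner's theorem \cite{B}, $K_0({\rm Var})$ is presented by smooth projective varieties and the blow-up relations. So $h$ induces a homomorphism
$$
K_0({\rm Var})[\LL^{-1}] \longrightarrow K_0(\M_R).
$$
Let $P$ be an indecomposable summand of $h(X) \oplus h(X')$. Composing with the multiplicity of $P$ gives a homomorphism $m_P$ with values in $\Z$.

If $Y$ is smooth projective and $\dim Y < j$, then $A^{n+j}(X \times Y)$ and $A^{n+j}(X' \times Y)$ vanish, where $n = \dim X$. Thus $\Hom(P, h(Y) \otimes \LL^{-j}) = 0$, and $m_P([Y]\LL^{-j}) = 0$. The class of any variety $V$ is a combination of classes of smooth projective varieties of dimension at most $\dim V$. Therefore $m_P$ kills the subgroup spanned by the classes $[V]\LL^{-j}$ with $\dim V < j$.

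By Kontsevich's theorem \cite{DL}, $[X]$ and $[X']$ agree in the completion of $K_0({\rm Var})[\LL^{-1}]$ for the dimension filtration. So $[X] - [X']$ lies in that subgroup, and $m_P([X]) = m_P([X'])$ for every $P$.
\end{proof}

\section{Finiteness of integral motives}

\subsection{Isomorphism classes}

\begin{lemma}\label{genus}
A $K$ equivalence class gives only finitely many isomorphism classes in $\M_\Z$.
\end{lemma}

\begin{proof}
Fix $X$ and put $\Lambda = \End h(X)$. To each $X'$ in the class attach the right $\Lambda$-module
$$
N(X') = \Hom(h(X), h(X')).
$$

Consider the subgroup of $\End h(X')$ spanned by the maps which factor through $h(X)$. By Proposition \ref{local} it becomes the whole group after tensoring with any $\Z_p$. So it contains the identity, and $h(X')$ is a summand of some $h(X)^{\oplus m}$. The functor $\Hom(h(X), -)$ is fully faithful on such summands and takes them to projective modules. Hence $N(X')$ is projective and determines $h(X')$. Moreover
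\begin{equation}\label{locfree}
N(X') \otimes \Z_p \cong \Lambda \otimes \Z_p \quad \text{for all } p.
\end{equation}

Let $J$ be the largest nilpotent ideal of $\Lambda$. A finitely generated projective module is determined by its reduction modulo $J$. The torsion subgroup of the semiprime ring $\Lambda/J$ is a finite ideal, so it is generated by a central idempotent. Thus $\Lambda/J = \Lambda_0 \times \Lambda_1$, where $\Lambda_0$ is finite and $\Lambda_1$ is an order in a semisimple $\Q$-algebra.

By \eqref{locfree}, the reduction of $N(X')$ is the product of a $\Lambda_0$-module of fixed cardinality and a $\Lambda_1$-lattice of fixed rank. By the Jordan--Zassenhaus theorem there are only finitely many such lattices up to isomorphism.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

We use the following theorem of Bayer-Fluckiger, Kearton and Wilson \cite{BKW}. \emph{Let $\Lambda$ be a ring with an involution $g \mapsto g^t$, whose additive group is finitely generated. Then the units $a$ with $a^t = a$ form finitely many orbits under $a \mapsto g^t a g$, $g \in \Lambda^\times$.}

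By Lemma \ref{genus} it suffices to treat the varieties $X'$ in the class with $h(X') \cong h(X)$ in $\M_\Z$, for one fixed $X$. Transposition is an involution of $\Lambda = \End h(X)$. For each such $X'$ choose an isomorphism $\alpha': h(X) \to h(X')$. Then $a' = \alpha'^t \alpha'$ is a symmetric unit of $\Lambda$.

Suppose that $X'$ and $X''$ give units in the same orbit, say $a'' = g^t a' g$. Put $\T = \alpha'' g^{-1} \alpha'^{-1}$. This is an isomorphism $h(X') \to h(X'')$, and
$$
\T^t \T = (\alpha'^t)^{-1} (g^t)^{-1} a'' g^{-1} \alpha'^{-1}
= (\alpha'^t)^{-1} a' \alpha'^{-1} = 1.
$$
By the definition of $\M_\Z$, $\T$ is the class of an integral cycle. Choosing one variety for each orbit that occurs proves the theorem. \qed

\section{The rational Poincar\'e pairing}

Let $f: X \dashrightarrow X'$ be a $K$ equivalence in dimension $n$. By Proposition \ref{local} the rational Hodge structures of $X$ and $X'$ are isomorphic in each degree. Any isomorphisms in degrees less than $n$, together with their inverse transposes, give an isometry outside the middle degree. So only $H^n$ matters.

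For a simple Hodge structure $V$, let $H_V$ and $H'_V$ be the $V$-isotypic parts of $H^n(X, \Q)$ and $H^n(X', \Q)$. Distinct isotypic parts are orthogonal, since a polarization identifies $V^\vee(-n)$ with $V$.

\subsection{Small coniveau}

\begin{lemma}\label{graph}
If $V$ does not have coniveau at least two, the graph closure $\Gamma$ of $f$ induces an isometry $H_V \cong H'_V$.
\end{lemma}

\begin{proof}
The two projections of a common resolution have the same exceptional divisors. So $f$ identifies open sets $U \subset X$ and $U' \subset X'$ whose complements have codimension at least two. Both $\Gamma$ and $\Gamma^t$ commute with restriction to $U \cong U'$. Hence $\Gamma^t \Gamma - 1$ takes values in the kernel of $H^n(X, \Q) \to H^n(U, \Q)$.

This kernel has coniveau at least two, so it meets $H_V$ trivially. Thus $\Gamma^t \Gamma = 1$ on $H_V$. In the same way $\Gamma \Gamma^t = 1$ on $H'_V$.
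\end{proof}

\subsection{Discriminants}

Suppose that $\End V = \Q$, and fix a polarization $q$ of $V$. Then $H_V = V \otimes E$ for a vector space $E$, and the Poincar\'e pairing is $q \otimes b$ for a nondegenerate symmetric form $b$ on $E$. Define $(E', b')$ from $X'$ in the same way.

\begin{proposition}\label{disc}
The forms $b$ and $b'$ have the same rank, the same signature, and the same discriminant in $\Q^\times/\Q^{\times 2}$.
\end{proposition}

\begin{proof}
The Lefschetz decomposition for an ample class gives an orthogonal sum $E = \bigoplus_k E_k$, where $E_k$ comes from the primitive part of $H^{n-2k}$. By the Hodge--Riemann relations, $b$ is definite on $E_k$, with a sign depending only on $n$ and $k$. The dimension of $E_k$ is the multiplicity of $V(k)$ in $H^{n-2k}$ minus that of $V(k+1)$ in $H^{n-2k-2}$. These numbers are the same for $X'$. So the ranks and signatures agree.

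Now fix a prime $p$, and let $\alpha: h(X) \to h(X')$ be an isomorphism in $\M_{\Z_p}$. It is a $\Z_p$-linear combination of morphisms of Hodge structures. So it acts on $H_V \otimes \Q_p$ as $1 \otimes \beta$, and $\alpha^t \alpha$ acts as $1 \otimes c$, where
$$
b'(\beta x, \beta y) = b(x, c y) \qquad (x, y \in E \otimes \Q_p).
$$
Since $\alpha^t \alpha$ is an automorphism of $H^n(X, \Z_p)$, the determinant of $c$ is a $p$-adic unit. Hence the ratio of the two discriminants has even valuation at $p$.

This holds for all $p$. The ratio is positive because the signatures agree, so it is a square.
\end{proof}

\subsection{The proof of Theorem \ref{main-2}}

A form of rank one is determined by its discriminant. By Lemma \ref{graph}, Proposition \ref{disc} and the hypothesis, $H_V$ and $H'_V$ are Hodge isometric for every $V$ not of Tate type. This finishes the proof for odd $n$.

For even $n$, the lattices $H^n(X, \Z)/{\rm tors}$ and $H^n(X', \Z)/{\rm tors}$ are unimodular. They have the same rank and signature, since these are determined by the Hodge numbers. So they are isometric over $\Q$. By Witt cancellation the two Tate parts are isometric, and any linear map between them is a morphism of Hodge structures. \qed

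\begin{remark}
For $\End V = \Q$ and arbitrary multiplicity, Proposition \ref{disc} leaves only the Hasse invariants of $b$ and $b'$ to be compared. We do not know whether they always agree.
\end{remark}

\section{Chow motives of conical flops}

\subsection{Equivariant motives}

We work in Voevodsky's category with rational coefficients and arbitrary direct sums, and write $\{k\}$ for $(k)[2k]$. Chow motives form a full subcategory, and $\Hom(P, P'[1]) = 0$ for Chow motives $P$ and $P'$.

For a smooth $G$-variety $Y$ let $M_G(Y)$ be the motive of $[Y/G]$. It is the homotopy colimit of the motives of $(Y \times (\C^k \setminus 0))/G$ (see \cite{HP}). It is invariant under equivariant affine bundles. A smooth invariant closed subvariety $Y_1$ of codimension $c$ gives a Gysin triangle
$$
M_G(Y \setminus Y_1) \longrightarrow M_G(Y) \longrightarrow M_G(Y_1)\{c\}.
$$
The composite $M_G(Y_1) \to M_G(Y) \to M_G(Y_1)\{c\}$ is the cap product with the equivariant Euler class of the normal bundle.

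Let $Z$ be smooth, projective and connected, with trivial action. Then
$$
M_G(Z) = \bigoplus_{k \ge 0} M(Z)\{k\}.
$$
Call an object \emph{standard} if it is given as $\bigoplus_k M(Z)\{k\} \otimes E_k$, where the $E_k$ are finite dimensional $\Q$-vector spaces which vanish for $k \ll 0$. Call a morphism between such objects \emph{standard} if its entries $M(Z)\{k\} \to M(Z)\{k'\}$ are cap products with classes in $\CH^{k'-k}(Z)_\Q$. The entries with $k = k'$ form a map of graded vector spaces, which we call the \emph{leading term}.

\begin{lemma}\label{section}
Let $e_1, e_2: C \to A$ be standard morphisms with surjective leading terms. Then there is $\sigma: A \to C$ such that $e_1 \sigma$ and $e_2 \sigma$ are both isomorphisms.
\end{lemma}

\begin{proof}
In each degree the kernels of the two leading terms have the same dimension, so they have a common complement. Let $\sigma$ be given by an isomorphism of graded vector spaces onto these complements. Then $e_i \sigma$ has invertible leading term. After dividing by this term it has the form $1 + \nu$, where all entries of $\nu$ have positive codimension on $Z$. Thus $\nu^{\dim Z + 1} = 0$.
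\end{proof}

\subsection{Setup of the wall crossing}

Let $X_0$ be one side of a conical model of weight $r$. Its fixed locus lies in $F$, so the fixed components $Z_1, \dots, Z_m$ are smooth and projective. Put
$$
Z_j^+ = \{x \mid \lim_{t \to 0} t x \in Z_j\}, \qquad
Z_j^- = \{x \mid \lim_{t \to \infty} t x \in Z_j\}.
$$
By Bia{\l}ynicki-Birula's theorem \cite{BB} these are affine bundles over $Z_j$. Since $X_0$ is proper over $\bar X_0$, we have $X_0 = \bigsqcup_j Z_j^+$ and $F = \bigsqcup_j Z_j^-$.

Order the components by the weights of an equivariant ample line bundle. We may then assume that $\bigcup_{i \ge j} Z_i^+$ and $\bigcup_{i \le j} Z_i^-$ are closed, and that $Z_i^+ \cap Z_k^- = \emptyset$ for $i > k$.

Let $d_j$ be the number of negative tangent weights along $Z_j$. The motive with compact support of $Z_j^-$ is $M(Z_j)\{d_j\}$. The localization triangles for the filtration of $F$ split, by the vanishing of $\Hom(P, P'[1])$. Hence
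\begin{equation}\label{fiber}
M(F) \cong \bigoplus_j M(Z_j)\{d_j\},
\end{equation}
and $M(F)$ is a Chow motive.

Fix a positive integer $N$ divisible by all nonzero tangent weights at the fixed points of $X_0$ and of $X_0'$. Put $I = \{0, 1/N, \dots, (N-1)/N\}$. For $a \in I$ and an invariant subvariety $Y$, let $Y^a$ be the fixed locus of $e^{2\pi \sqrt{-1}\, a} \in G$ in $Y$.

If this element acts on $T_x X_0$ at $x \in X_0^a$ with eigenvalues $e^{2\pi \sqrt{-1}\, \theta_i}$, set
$$
s_a(x) = a r + \sum_i \langle -\theta_i \rangle,
$$
where $\langle\ \rangle$ is the fractional part. This function is locally constant on $X_0^a$. At a $G$-fixed point with weights $w_i$ it equals $\sum_i \lceil a w_i \rceil$, because $\sum_i w_i = r$. This is where crepancy is used. Every component of $X_0^a$ contains a $G$-fixed point, so $s_a$ takes integer values.

For an invariant open set $U \subset X_0$ define
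$$
Q(U) = \bigoplus_{a \in I} M_G(U^a)\{s_a\},
$$
with the twist taken component by component.

\begin{theorem}\label{link}
There is an isomorphism $Q(X_0 \setminus F) \cong M(F) \otimes M(\PP^{r-1})$.
\end{theorem}

The shifts $\sum_i \lceil a w_i \rceil$ are borrowed from the quantum cohomology of weighted projective spaces \cite{CCLT}. The formula is a motivic analogue of Kuznetsov's relation between crepant resolutions of cones and rectangular Lefschetz decompositions \cite{Ku}.

\begin{proof}
Consider the open sets
$$
U_j = X_0 \setminus \Big( \bigcup_{i \le j} Z_i^- \cup \bigcup_{i > j} Z_i^+ \Big).
$$
Then $U_0 = \emptyset$ and $U_m = X_0 \setminus F$. By \eqref{fiber} it suffices to prove
\begin{equation}\label{step}
Q(U_j) \cong Q(U_{j-1}) \oplus K, \qquad K = \bigoplus_{k=0}^{r-1} M(Z_j)\{d_j + k\}.
\end{equation}

Write $Z = Z_j$ and $d = d_j$, and let $w_i$ be the tangent weights along $Z$. Put
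$$
W = X_0 \setminus \Big( \bigcup_{i < j} Z_i^- \cup \bigcup_{i > j} Z_i^+ \Big).
$$
Both $Z^+$ and $Z^-$ are closed subvarieties of $W$, with complements $U_{j-1}$ and $U_j$ respectively. For real $a$ let
$$
s(a) = \sum_i \lceil a w_i \rceil, \qquad
n^\pm(a) = \#\{ i \mid \pm w_i > 0,\ a w_i \in \Z \}.
$$
For $a \in I$, the varieties $(Z^+)^a$ and $(Z^-)^a$ are affine bundles over $Z$. Their codimensions in $W^a$ are $n^-(a)$ and $n^+(a)$ respectively. Define the standard objects
$$
C = \bigoplus_{a \in I} M_G(Z)\{s(a)\}, \qquad
A^\pm = \bigoplus_{a \in I} M_G(Z)\{s(a) + n^\pm(a)\}.
$$
Summing the Gysin triangles over $a \in I$ gives triangles
$$
Q(U_{j-1}) \to Q(W) \xrightarrow{\pi^-} A^-, \qquad
Q(U_j) \to Q(W) \xrightarrow{\pi^+} A^+.
$$

The inclusions $Z \subset W^a$ give a morphism $\iota: C \to Q(W)$. On the summand $a$, the composite $\pi^\pm \iota$ is the Euler class of a bundle on $Z$ of rank $n^\pm(a)$ with nonzero weights. Modulo $\CH^{>0}(Z)$, this class is a nonzero multiple of $\lambda^{n^\pm(a)}$, where $\lambda$ generates $\CH^1(BG)$. So $\pi^\pm \iota$ are standard with surjective leading terms. In particular $\pi^-$ is split surjective, by Lemma \ref{section}.

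We now compare $A^+$ with $A^-$. The function $s$ is constant on each open interval $(a, a + 1/N)$, $a \in I$. Computing its value from the two ends gives
$$
s(a) + n^+(a) = s(a + 1/N) + n^-(a + 1/N).
$$
Also $s(0) + n^-(0) = d$ and $s(1) + n^-(1) = d + r$. Thus the summands of $A^+$ and $A^-$ match in pairs, except that $A^+$ has $M_G(Z)\{d + r\}$ where $A^-$ has $M_G(Z)\{d\}$. Since $M_G(Z)\{d\} = K \oplus M_G(Z)\{d + r\}$, we obtain
$$
A^- = K \oplus A^+
$$
as standard objects. Let $\rho: A^- \to A^+$ be the projection.

Apply Lemma \ref{section} to $\pi^+ \iota$ and $\rho \pi^- \iota$. It gives $\sigma: A^+ \to C$ such that $\iota \sigma$ is, up to automorphisms of $A^+$, a section of both $\pi^+$ and $\rho \pi^-$. So the kernels of these two split surjections are both isomorphic to the cokernel of $\iota \sigma$.

The kernel of $\pi^+$ is $Q(U_j)$. Since $\pi^-$ is split, the kernel of $\rho \pi^-$ is $Q(U_{j-1}) \oplus K$. This proves \eqref{step}.
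\end{proof}

The common section is the essential point of this proof. It avoids cancelling copies of $M(Z)$, which is not known to be possible for general Chow motives.

\subsection{The proof of Theorem \ref{main-3}}

The motive $Q(X_0 \setminus F)$ depends only on $N$, on $r$, and on the $G$-variety $X_0 \setminus F \cong X_0' \setminus F'$. So Theorem \ref{link} gives the isomorphism in (1). Finite dimensional motives are closed under sums, Tate twists and summands \cite{Ki}, which gives the rest of (1).

For (2), let $F \subset X$ and $F' \subset X'$ now denote the preimages of $S$. By (1), both $M(F)$ and $M(F')$ are finite dimensional Chow motives.

Let $\Gamma$ be the graph closure. The cycle $\Gamma^t \Gamma - \Delta_X$ restricts to zero on $X \times (X \setminus F)$. So it comes from
$$
\CH_n(X \times F)_\Q = \Hom(M(X), M(F)),
$$
and it factors through $M(F)$. Likewise $\Gamma \Gamma^t - \Delta_{X'}$ factors through $M(F')$.

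Thus $M(X)$ and $M(X')$ are isomorphic modulo the morphisms which factor through finite dimensional motives. By Heller's lemma \cite[Proposition 2.1]{LSS}, this means that
$$
M(X) \oplus P \cong M(X') \oplus P'
$$
for some finite dimensional Chow motives $P$ and $P'$. Proposition \ref{local} and the Krull--Schmidt theorem in $\M_\Q$ show that $P$ and $P'$ are isomorphic as homological motives.

Numerically trivial endomorphisms of a finite dimensional motive are nilpotent \cite{Ki}. Hence $P \cong P'$ as Chow motives. For the same reason $\End P$ is finite dimensional modulo a nil ideal, so it is semilocal. An object with semilocal endomorphism ring cancels from direct sums \cite{Ev}. Therefore $M(X) \cong M(X')$. \qed

\begin{example}
For the Mukai flop, take $X_0 = T^* \PP^k$ with the scaling action. Then $r = k$, and Theorem \ref{link} is the projective bundle formula for $\PP(T^* \PP^k)$. The theorem extends this formula to models in which $F$ is singular or reducible and $X_0$ is not a vector bundle.
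\end{example}

\begin{remark}
For $r \ge 2$ we can remove the factor $\PP^{r-1}$ in Theorem \ref{main-3}(1) only under a cancellation hypothesis, such as finite dimensionality of $M(F)$.
\end{remark}

\end{document}
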